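\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{m-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cl}{\mathcal{C}l_m}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\allowdisplaybreaks

\title{The Hausdorff--Young Inequality\\ for the Clifford Deformation of the Hermite Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

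\begin{document}
\maketitle

\begin{abstract}
De Bie, {\O}rsted, Somberg and Sou\v{c}ek [\emph{SIGMA} \textbf{9} (2013), 010] attached a holomorphic semigroup and a Fourier transform to a radially deformed Dirac operator, developed their $L^2$ theory and expanded their kernels in series. For every dimension $m\ge2$ and every deformation parameter $c>-1$, we reduce these series to one integral of an elementary function and find the exact order of growth of the Fourier kernel. We then determine all pairs $(p,q)$, endpoints included, for which the transform is bounded from $L^p$ to $L^q$. For $m\ge3$ there is an interval of parameters on which the kernel is unbounded and the Hausdorff--Young inequality still holds for some $p<2$. The same classification is obtained for the $(0,a)$-generalized Fourier transform of Ben Sa\"{\i}d, Kobayashi and {\O}rsted.
\end{abstract}

\section{Introduction}

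The classical Fourier transform is a boundary value of the Hermite semigroup. This description explains its unitarity, and it is stable under deformations of the underlying $\mathfrak{sl}_2$ or $\mathfrak{osp}(1|2)$ realization. It gives no information about $L^p$ for $p\neq2$. Classically that information comes from the boundedness of the kernel $e^{-i\langle x,y\rangle}$, a property which a deformation may destroy.

We study this question for the deformation introduced in \cite{DOSS1,DOSS2}. Let $\partial_{\ux}$ be the Dirac operator on $\R^m$, $\ux$ the vector variable, $r=|x|$ and $\mathbb{E}$ the Euler operator. For $c>-1$, the operators $\mathbf{D}=\partial_{\ux}+c\,r^{-2}\ux\,\mathbb{E}$ and $\ux$ generate $\mathfrak{osp}(1|2)$. They define the semigroup
\[
\F^{\omega}=e^{\frac{\omega\delta}{2}}\,e^{-\frac{\omega}{2(1+c)^2}\left(\mathbf{D}^2-(1+c)^2\ux^2\right)},\qquad \Re\omega\ge0,\qquad \delta=1+\frac{m-1}{1+c},
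\]
on $L^2(\R^m,r^{\delta-m}dx)\otimes\Cl$, and the Fourier transform $\F=\F^{i\pi/2}$. The main theorems of \cite{DOSS2} establish the $L^2$ properties of these operators and give their kernels as Bessel--Gegenbauer series. The summation of the series is left open there. As in that part of \cite{DOSS2}, we take the Dunkl multiplicity to be zero.

The later results on this kernel that we know of concern the case where $1/(1+c)$ is an odd integer. For these values De Bie, De Schepper and Eelbode \cite{DDE} computed it in even dimensions. De Bie and Yang \cite{DY}, using the method of \cite{CDL}, computed its Laplace transform in all dimensions and derived integral expressions involving Mittag-Leffler functions.

More is known in the scalar setting. For the $(\kappa,a)$-generalized Fourier transform of \cite{BKO}, the Hausdorff--Young inequality has been deduced in cases where the kernel is bounded, and Johansen \cite{Jo} observed that it might fail in general. Bounds for that kernel are studied in \cite{CDL,GIT,DLM}, and by Taira and Tamori \cite{TT} by means of a discrete stationary phase method. Similar series describe the Schr\"odinger propagator on a cone. Ford \cite{Fo} proved the dispersive estimate on two-dimensional cones. Taira \cite{Ta} showed that on cones over small spheres there is a loss at antipodal points, and found its size. Jia and Zhang \cite{JZ} bounded such losses on general cones in terms of conjugate points. Our pointwise bounds are Clifford counterparts of those in \cite{TT,Ta}, proved by a different method and on the whole half-plane $\Re\omega\ge0$.

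Pointwise bounds do not decide what happens for $1<p<2$ once the kernel is unbounded. Our main result, Theorem~\ref{thm:HY}, settles this. The transform $\F$ is bounded from $L^p$ to $L^q$ exactly when $q=p'$ and $p$ is as in the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\text{parameter}&\text{kernel}&\text{range of }p\\ \hline
c\le-\frac{m-2}{2m-3}\ \text{ or }\ c=0&\text{bounded}&1\le p\le2\\
-\frac{m-2}{2m-3}<c\le-\frac{m-2}{3m-4}&\text{unbounded}&2-\frac{2}{2m-\delta}\le p\le2\\
\text{all other }c&\text{unbounded}&p=2
\end{array}
\]
The other results are the closed formula of Theorem~\ref{thm:closed}, the semigroup bound of Theorem~\ref{thm:bound}, the exact growth in Theorem~\ref{thm:growth}, and the scalar classification in Theorem~\ref{thm:scalar}.

Section~\ref{s2} fixes notation and states what we use from \cite{DOSS2}. The series is summed in Section~\ref{s3} and estimated in Section~\ref{s4}. Section~\ref{s5} proves the main theorem, and Section~\ref{s6} carries it over to fractional and scalar transforms. Appendix~\ref{appA} contains the facts on Bessel functions and oscillatory integrals that we need, and Appendix~\ref{appB} lists the notation.

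\section{Preliminaries}\label{s2}

Throughout, $m\ge2$, $c>-1$ and
\[
b=\frac1{1+c},\qquad \lambda=\frac{m-2}{2},\qquad \delta=1+b(m-1),\qquad \nu_k=\frac\delta2-1+bk .
\]
Note that $\nu_0>-1/2$. We write $x=rx'$ and $y=sy'$ with $x',y'\in\Sp$, and put $z=rs$ and $w=\langle x',y'\rangle=\cos\theta$ with $0\le\theta\le\pi$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $m$, $c$ and parameters that have been fixed.

\subsection{Spherical monogenics}

Let $\Cl$ be the complex Clifford algebra with generators $e_1,\dots,e_m$ and relations $e_ie_j+e_je_i=-2\delta_{ij}$. We give it the Hermitian inner product, linear in the first argument, for which the ordered products of generators are orthonormal. Put $\ux=\sum e_jx_j$, $\partial_{\ux}=\sum e_j\partial_{x_j}$ and $\ux\wedge\uy=\sum_{j<k}e_je_k(x_jy_k-x_ky_j)$, so that $|\ux'\wedge\uy'|=\sin\theta$.

Let $\sigma$ be the invariant probability measure on $\Sp$. Let $\M_k$ be the space of $\Cl$-valued homogeneous polynomials of degree $k$ annihilated by $\partial_{\ux}$. There is an orthogonal decomposition
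\begin{equation}\label{decomp}
L^2(\Sp,\sigma)\otimes\Cl=\bigoplus_{k\ge0}\big(\M_k\oplus\ux'\M_k\big),
\end{equation}
and $\M_k\oplus\ux'\M_{k-1}$ is the space of spherical harmonics of degree $k$. By \cite[Section~5]{DOSS2}, the projections onto $\M_k$ and $\ux'\M_k$ have the kernels
\begin{align*}
P_k&=\frac{k+2\lambda}{2\lambda}C_k^\lambda(w)-(\ux'\wedge\uy')\,C_{k-1}^{\lambda+1}(w),&
Q_k&=\frac{k+1}{2\lambda}C_{k+1}^\lambda(w)+(\ux'\wedge\uy')\,C_{k}^{\lambda+1}(w).
\end{align*}
Here $C_k^\lambda$ is the Gegenbauer polynomial, $P_0=1$, and the limit $\lambda\to0$ is taken if $m=2$. The suprema of $|P_k|$ and $|Q_k|$ grow at most polynomially in $k$.

\subsection{The semigroup and its kernel}

We write $L^p$ for $L^p(\R^m,\mu)\otimes\Cl$, where $d\mu=r^{\delta-1}dr\,d\sigma(x')$. Given $\omega\notin i\pi\Z$ with $\Re\omega\ge0$, put
\[
\omega=\omega_0+i\pi n,\qquad n\in\Z,\quad|\Im\omega_0|\le\frac\pi2,\qquad \zeta=\frac{z}{\sinh\omega_0}.
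\]
Then $\Re\zeta\ge0$. In terms of principal branches of the modified Bessel functions, the kernel of $\F^\omega$ with respect to $\mu$ found in \cite[Section~6]{DOSS2} is
\begin{gather}
K(x,y;\omega)=\frac{e^{\omega\delta/2}}{\sinh\omega}\;e^{-\frac{\coth\omega}{2}(r^2+s^2)}\,z^{-\nu_0}S_n(\zeta),\label{kernel}\\
S_n(\zeta)=\sum_{k\ge0}e^{-i\pi n\nu_k}\big(I_{\nu_k}(\zeta)P_k+(-1)^nI_{\nu_k+1}(\zeta)Q_k\big).\label{series}
\end{gather}
The dependence of $S_n$ on $x',y'$ is suppressed, and we write $S=S_0$. The kernel of the unitary operator $\F$ is
\begin{equation}\label{Fkernel}
K(x,y)=e^{i\pi\nu_0/2}z^{-\nu_0}S(-iz).
\end{equation}
By the Bochner identities \cite[Section~7]{DOSS2}, $\F$ is a direct sum of Hankel transforms:
\begin{equation}\label{bochner}
\F\big(f(r)Y(x')\big)(y)=e^{i\pi\nu_0/2}\,Y(y')\int_0^\infty z^{-\nu_0}I_\nu(-iz)f(r)\,r^{\delta-1}dr,
\end{equation}
where $\nu=\nu_k$ for $Y\in\M_k$ and $\nu=\nu_k+1$ for $Y\in\ux'\M_k$. By \eqref{A:bound} the series for $K$ converges uniformly for bounded $z$. Hence $\F f(y)=\int K(x,y)f(x)\,d\mu(x)$ for every $f\in L^2$ with bounded support.

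\section{The integral representation of the kernel}\label{s3}

For $\Re u>0$ we put $\tau=e^{-bu}$ and $E=w+\ux'\wedge\uy'$, and define
\[
G(u)=\sum_{k\ge0}e^{-\nu_ku}\big(P_k+e^{-u}Q_k\big).
\]

\begin{lemma}
With the holomorphic branches of the denominators that are positive for $u>0$,
\begin{equation}\label{G}
G(u)=e^{-\nu_0u}\,\frac{(1-\tau E)+e^{-u}(E-\tau)}{(1-2\tau w+\tau^2)^{m/2}}
=\frac{2\sinh\frac{(b+1)u}{2}+2E\sinh\frac{(b-1)u}{2}}{(2\cosh bu-2w)^{m/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $V=1-2\tau w+\tau^2$. Differentiating $\sum C_k^\lambda(w)\tau^k=V^{-\lambda}$ gives $\sum\frac{k}{2\lambda}C_k^\lambda(w)\tau^{k-1}=(w-\tau)V^{-\lambda-1}$. It follows that
\[
\sum P_k\tau^k=(1-\tau E)V^{-m/2},\qquad \sum Q_k\tau^k=(E-\tau)V^{-m/2},
\]
which is the first expression. For the second, use $V=\tau(2\cosh bu-2w)$ and $bm/2-\nu_0=(b+1)/2$.
\end{proof}

Let $\zeta\ne0$ and $\Re\zeta\ge0$. Choose a real $h$ with $0<|h|\le\pi/4$ and $h\Im\zeta\le0$. We call a path $\Gamma$ in the half-plane $\Re u>0$ \emph{admissible} if it comes from infinity along the line $\Im u=h-\pi$ and returns to infinity along $\Im u=h+\pi$. For $u=\xi+i(h\pm\pi)$ with $\xi\ge0$ we have
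\begin{equation}\label{rays}
\Re(\zeta\cosh u)=-\Re\zeta\,\cosh\xi\cos h+\Im\zeta\,\sinh\xi\sin h\le-|\zeta|\sin|h|\,\sinh\xi .
\end{equation}

\begin{theorem}\label{thm:closed}
For all $m\ge2$, $c>-1$ and $\omega\notin i\pi\Z$ with $\Re\omega\ge0$, the kernel of $\F^\omega$ is given by \eqref{kernel} with
\begin{equation}\label{closed}
S_n(\zeta)=\frac1{2\pi i}\int_\Gamma e^{\zeta\cosh u}\,G(u+i\pi n)\,du ,
\end{equation}
where $\Gamma$ is any admissible path. In particular, for $z>0$,
\[
K(x,y)=\frac{e^{i\pi\nu_0/2}}{\pi i\,z^{\nu_0}}\int_\Gamma e^{-iz\cosh u}\,
\frac{\sinh\frac{(b+1)u}{2}+(w+\ux'\wedge\uy')\sinh\frac{(b-1)u}{2}}{(2\cosh bu-2w)^{m/2}}\,du .
\]
\end{theorem}

\begin{proof}
For $\Re\zeta>0$, Cauchy's theorem allows us to use $\Gamma$ in Schl\"afli's integral \eqref{A:schlafli}. By \eqref{rays} the resulting formula extends to $\Re\zeta=0$ by continuity. Insert it into \eqref{series}. Since $\Re u$ has a positive lower bound on $\Gamma$, \eqref{rays} permits the interchange of sum and integral.
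\end{proof}

\begin{remark}\label{rem:c0}
Summing under a contour integral for the Bessel function is a classical device in diffraction theory, going back to Sommerfeld; compare \cite{Fo}. For $c=0$ the series \eqref{series} is Gegenbauer's expansion \cite[\S11.5]{Wa} of $S(\zeta)=(\zeta/2)^\lambda e^{\zeta w}/\Gamma(m/2)$.
\end{remark}

\section{Bounds for the kernel}\label{s4}

\subsection{Upper bounds}

Complex conjugation takes $S_n(\zeta)$ to $S_{-n}(\bar\zeta)$. In estimating these functions we therefore assume $\Re\zeta\ge0$, $\Im\zeta\le0$ and $h>0$, and we write $Z=|\zeta|$. We repeatedly use
\begin{equation}\label{elem}
|1-e^{-\xi-i\ph}|\asymp\min(\xi,1)+\operatorname{dist}(\ph,2\pi\Z),\qquad\xi\ge0,\ \ph\in\R.
\end{equation}

\begin{lemma}\label{lem:G}
Put $d_\pm=|1-\tau e^{\pm i\theta}|$. For $\Re u>0$,
\[
|G(u)|\lesssim e^{-\nu_0\Re u}\,\big(\sin\theta+|1-\tau^2|\big)^{-\lambda}\,\big(d_+^{-\lambda-1}+d_-^{-\lambda-1}\big).
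\]
\end{lemma}

\begin{proof}
Let $D=\max(d_+,d_-)$ and $d=\min(d_+,d_-)$. Since also $d_\pm=|e^{\mp i\theta}-\tau|$, taking half sums and half differences shows that $|1-\tau w|$, $|w-\tau|$ and $\sin\theta$ are at most $D$. So the first numerator in \eqref{G} is $O(D)$, while $|V|=Dd$. This gives $|G|\lesssim e^{-\nu_0\Re u}D^{-\lambda}d^{-\lambda-1}$. Finally $1-\tau^2=2(1-\tau w)-V$, whence $|1-\tau^2|\le4D$.
\end{proof}

\begin{proposition}\label{prop:S}
Uniformly in $n$, $x'$ and $y'$,
\[
|S_n(\zeta)|\lesssim Z^{\nu_0}\quad(Z\le1),\qquad
|S_n(\zeta)|\lesssim e^{\Re\zeta}Z^\lambda\big(\sin\theta+Z^{-1}\big)^{-\lambda}\quad(Z\ge1).
\]
\end{proposition}

\begin{proof}
\emph{The case $Z\le1$.} Let $\Gamma$ consist of the two rays and a vertical segment on $\Re u=\xi_0=\log(2/Z)$. On this path $|G(u+i\pi n)|\lesssim e^{-\nu_0\xi}$, where $\xi=\Re u$. On the segment $|\zeta\cosh u|\le2$, and on the rays $Z\sinh\xi\gtrsim e^{\xi-\xi_0}$. By \eqref{rays} the integral is $O(e^{-\nu_0\xi_0})$.

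\emph{The case $Z\ge1$, $m\ge3$.} Put the segment on $\Re u=1/Z$. Then $|1-\tau^2|\gtrsim1/Z$ on all of $\Gamma+i\pi n$. On the segment, $\Re(\zeta\cosh u)\le\Re\zeta+2$. By \eqref{elem} and because $\lambda>0$, the integral of $d_\pm^{-\lambda-1}$ over the segment is $O(Z^\lambda)$. On the rays we use $d_\pm\gtrsim\min(\xi,1)$ and
\begin{equation}\label{rayint}
\int_{\xi_1}^\infty e^{-Z\sin h\sinh\xi-\nu_0\xi}\min(\xi,1)^{-\lambda-1}d\xi\lesssim Z^\lambda\qquad\text{for }\xi_1\gtrsim1/Z .
\end{equation}
The claim now follows from Lemma~\ref{lem:G}.

\emph{The case $Z\ge1$, $m=2$.} Here the preceding argument would lose a logarithm. Write $\ux'\wedge\uy'=\iota\sin\theta$ with $\iota=\pm e_1e_2$, and put $\Pi_\pm=(1\mp i\iota)/2$. Then $1=\Pi_++\Pi_-$ and $E=e^{i\theta}\Pi_++e^{-i\theta}\Pi_-$, so
\[
G(u)=e^{-\nu_0u}\sum_\pm\Pi_\pm\left(\frac1{1-\tau e^{\mp i\theta}}+\frac{e^{-u}e^{\pm i\theta}}{1-\tau e^{\pm i\theta}}\right).
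\]
It suffices to show, for $\nu\in\{\nu_0,\nu_0+1\}$ and uniformly in $\vartheta\in\R$, that
\[
\int_\Gamma\frac{e^{\zeta\cosh u-\nu u}}{1-e^{i\vartheta-bu}}\,du=O(e^{\Re\zeta}).
\]
The poles of the integrand are simple, purely imaginary and spaced $2\pi/b$ apart. Their residues have modulus at most $e^{\Re\zeta}/b$. Choose $\eta\in[0,Z^{-1/2}/4]$ such that $i\eta$ and $i(\pi+\eta)$ are at distance $\gtrsim Z^{-1/2}$ from every pole. Take $h=\pi/4$ and join the two rays by the arc
\[
u(\ph)=-\tfrac12\sin\ph+i(\ph+\eta),\qquad-\tfrac{3\pi}4\le\ph+\eta\le\tfrac{5\pi}4 .
\]
This changes the integral by a bounded number of residues. The rays now start at $\Re u\asymp1$ and contribute $O(1)$.

The arc meets the imaginary axis only at $i\eta$ and $i(\pi+\eta)$, and does so transversally. Hence $|1-e^{i\vartheta-bu}|\gtrsim Z^{-1/2}$ along it. For $\eta=0$ we would have
\[
\Re(\zeta\cosh u)=\Re\zeta\,\cosh\big(\tfrac12\sin\ph\big)\cos\ph+\Im\zeta\,\sinh\big(\tfrac12\sin\ph\big)\sin\ph\le\Re\zeta-\tfrac14Z\sin^2\ph .
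\]
The shift by $i\eta$ changes $\zeta\cosh u$ by $O(Z^{1/2}|\sin\ph|+1)$. So the arc contributes at most a constant times $e^{\Re\zeta}Z^{1/2}\int e^{-Z\sin^2\ph/8}d\ph\lesssim e^{\Re\zeta}$.
\end{proof}

For $b<2$ and $n=0$, the loss near $\sin\theta=0$ comes only from the points where $\tau=-1$. We damp these points by defining, for $\alpha\in\mathbb{C}$,
\begin{equation}\label{Salpha}
S^\alpha(\zeta)=\frac1{2\pi i}\int_\Gamma e^{\zeta\cosh u}\,(1+e^{-bu})^\alpha\,G(u)\,du ,
\end{equation}
with the principal power. This function is entire in $\alpha$, and $S^0=S$.

\begin{proposition}\label{prop:damped}
Let $m\ge3$, $b<2$ and $-1\le\Re\alpha\le\lambda$. Then
\[
e^{-\frac\pi2|\Im\alpha|}\,|S^\alpha(\zeta)|\lesssim
\begin{cases}Z^{\nu_0},&Z\le1,\\ e^{\Re\zeta}Z^{2\lambda-\Re\alpha},&Z\ge1.\end{cases}
\]
If $b<1$, then moreover $|S(\zeta)|\lesssim e^{\Re\zeta}Z^\lambda$ for $Z\ge1$.
\end{proposition}

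\begin{proof}
We have $|(1+\tau)^\alpha|\le e^{\pi|\Im\alpha|/2}|1+\tau|^{\Re\alpha}$. For $Z\le1$ the previous proof applies, since $|1+\tau|\asymp1$ on the path used there.

Let $Z\ge1$. Fix $h$ with $b(\pi+h)<2\pi$, and with $b(\pi+h)<\pi$ if $b<1$. Join the rays by the arc
\[
u=\eps(\ph)+i\ph,\qquad|\ph-h|\le\pi,\qquad\eps(\ph)=\frac1{Z|\ph|+Z^{1/2}} .
\]
We have $Z\eps^2\le1$ and $Z\eps|\ph|\le1$. Therefore $\eps$ is $1$-Lipschitz, and on the arc
\[
\Re(\zeta\cosh u)\le\Re\zeta\,\cosh\eps+Z|\ph|\sinh\eps\le\Re\zeta+O(1).
\]
On the whole path $\Re u\gtrsim1/Z$, so
\begin{equation}\label{plus}
|1+\tau|^{\Re\alpha-\lambda}\lesssim Z^{\lambda-\Re\alpha}.
\end{equation}
If $b<1$, the left side of \eqref{plus} is even $O(1)$, by \eqref{elem} and the choice of $h$. In view of Lemma~\ref{lem:G}, both assertions follow once we prove
\begin{equation}\label{goal}
\int_\Gamma|e^{\zeta\cosh u-\nu_0u}|\,|1-\tau|^{-\lambda}\,d_\pm^{-\lambda-1}\,|du|\lesssim e^{\Re\zeta}Z^\lambda .
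\end{equation}

On the rays $|1-\tau|\gtrsim1$, and \eqref{rayint} applies. On the arc, \eqref{elem} gives
\[
|1-\tau|\gtrsim\eps+|\ph|\gtrsim Z^{-1/2}+|\ph|=(Z\eps)^{-1},\qquad d_\pm\gtrsim\eps+\min_{\ph_*}|\ph-\ph_*|,
\]
where $\ph_*$ runs through a bounded number of points of $(\pm\theta+2\pi\Z)/b$. Fix one such point, and put $\eps_*=\eps(\ph_*)$ and $\ell=|\ph-\ph_*|$. From $\eps_*^{-1}\le\eps^{-1}+Z\ell$ and $Z\eps^2\le1$ we get $\eps^2\le\eps_*(\eps+\ell)$. The Lipschitz property gives $\eps_*+\ell\le2(\eps+\ell)$. Hence
\[
\int\frac{\eps^\lambda\,d\ph}{(\eps+\ell)^{\lambda+1}}\lesssim\int_0^\infty\frac{\eps_*^{\lambda/2}\,d\ell}{(\eps_*+\ell)^{\lambda/2+1}}=\frac2\lambda ,
\]
which proves \eqref{goal}.
\end{proof}

\begin{theorem}\label{thm:bound}
For all $x,y$ and all $\omega\notin i\pi\Z$ with $\Re\omega\ge0$,
\[
|K(x,y;\omega)|\lesssim\frac{(1+|\zeta|)^{\frac{m-\delta}2}}{|1-e^{-2\omega}|^{\delta/2}}
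\left(\sin\theta+\frac1{1+|\zeta|}\right)^{-\lambda}
\exp\Re\left(\zeta-\frac{\coth\omega}2(r^2+s^2)\right).
\]
The exponential factor is at most $1$. If $c\ge0$ and $|\Im\omega|\le\pi/2$, the factor containing $\theta$ can be omitted.
\end{theorem}

\begin{proof}
We have $|e^{\omega\delta/2}/\sinh\omega|\,z^{-\nu_0}=|2/(1-e^{-2\omega})|^{\delta/2}|\zeta|^{-\nu_0}$ and $\lambda-\nu_0=(m-\delta)/2$. Now apply Proposition~\ref{prop:S} to \eqref{kernel}. For the last assertion use Proposition~\ref{prop:damped} and Remark~\ref{rem:c0}. Since $2z\le r^2+s^2$, the exponent is at most $-\frac12(r^2+s^2)\Re\tanh(\omega_0/2)\le0$.
\end{proof}

\subsection{The exact order of growth}

Our lower bounds come from the Laplace transform of the kernel. It was used in \cite{CDL} in the scalar case and computed in \cite{DY} for odd integers $b$. Recall that $\cosh$ maps the half-strip $\Re u>0$, $0<\Im u<\pi$ conformally onto the upper half-plane.

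\begin{lemma}
In this half-strip,
\begin{equation}\label{laplace}
\int_0^\infty e^{iz\cosh u}S(-iz)\,dz=\frac{i\,G(u)}{\sinh u}.
\end{equation}
\end{lemma}

\begin{proof}
For $u=v+i\pi/2$ with $v$ large, \eqref{A:bound} allows termwise integration, and \eqref{A:laplace} gives the identity. By Proposition~\ref{prop:S} both sides are holomorphic in the half-strip.
\end{proof}

\begin{theorem}\label{thm:growth}
Put $\beta=(m-\delta)/2$ if $c\ge0$, and $\beta=m-1-\delta/2$ if $c<0$. Then
\[
|K(x,y)|\lesssim(1+z)^\beta,\qquad\limsup_{z\to\infty}\,z^{-\beta}\sup_{x',y'}|K(x,y)|>0 .
\]
Consequently $K$ is bounded if and only if $c=0$ or $c\le-\frac{m-2}{2m-3}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:bound} at $\omega=i\pi/2$. For $y'=\pm x'$ we have $E=\pm1$, and so
\begin{equation}\label{poles}
G(u)=e^{-\nu_0u}(1\pm e^{-u})(1\mp\tau)^{1-m}.
\end{equation}
If $S(-iz)=o(z^A)$ as $z\to\infty$, with $A\ge0$, then the integral \eqref{laplace} is $o\big((\Im\cosh u)^{-A-1}\big)$ as $\Im\cosh u\to0$.

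For $c\ge0$ take $y'=x'$ and $u=\eps e^{i\pi/4}$ with $\eps\to0$. Then $\Im\cosh u\asymp\eps^2$ and $|G(u)/\sinh u|\asymp\eps^{-m}$, which rules out $A=\lambda$.

For $c<0$ take $y'=-x'$ and $u=\eps+i\pi/b$. Then $\Im\cosh u\asymp\eps$ and $|G(u)/\sinh u|\asymp\eps^{1-m}$, which rules out $A=m-2$. In both cases $\beta=A-\nu_0$.
\end{proof}

\section{The Hausdorff--Young inequality}\label{s5}

\begin{theorem}\label{thm:HY}
Let $m\ge2$, $c>-1$ and $1\le p,q\le\infty$. An inequality
\begin{equation}\label{HY}
\|\F f\|_q\le C\|f\|_p,\qquad f\in L^p\cap L^2,
\end{equation}
holds if and only if $1/p+1/q=1$ and one of the following conditions is satisfied:
\begin{enumerate}
\item[$(a)$] $1\le p\le2$, and $c=0$ or $c\le-\frac{m-2}{2m-3}$;
\item[$(b)$] $2-\frac2{2m-\delta}\le p\le2$, and $-\frac{m-2}{2m-3}<c\le-\frac{m-2}{3m-4}$;
\item[$(c)$] $p=2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range of $p$ is discontinuous in $c$. For $m\ge3$ it equals $[\frac{2m}{m+2},2]$ at $c=-\frac{m-2}{3m-4}$, and it is $\{2\}$ for all larger $c\neq0$. For $m=3$ the two thresholds are $c=-1/3$ and $c=-1/5$.
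\end{remark}

In the proof we put $t=2/p-1$ and use the equivalences
\[
c\le0\iff\delta\ge m,\qquad c\le-\tfrac{m-2}{3m-4}\iff\delta\ge\tfrac{3m-2}2,\qquad c\le-\tfrac{m-2}{2m-3}\iff\delta\ge2m-2 .
\]
The lower bound on $p$ in $(b)$ reads $(2m-1-\delta)t\le1$.

\subsection{Sufficiency}

Case $(c)$ is unitarity. Case $(a)$ follows from Theorem~\ref{thm:growth} and the Riesz--Thorin theorem. In case $(b)$ we have $m\ge3$, $1<b<2$ and $\nu_0>0$. We follow the pattern of Stein's proof of the endpoint restriction theorem (see \cite[Chapter~IX]{St2}), using the family \eqref{Salpha}. The key point is that on the line $\Re\alpha=-1$ the added singularity is that of a Hilbert transform along a curve.

\begin{proposition}\label{prop:L2}
Let $m\ge3$, $1<b<2$ and $\Re\alpha=-1$. Put $B=|\alpha|e^{\pi|\Im\alpha|/2}$. The operator with kernel $S^\alpha(-irs)$, defined on functions with compact support in $r>0$, has norm $O(B)$ on $L^2(dr\,d\sigma)\otimes\Cl$.
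\end{proposition}

\begin{proof}
For $0<\rho\le1$ put
\[
M_{\nu,\rho}(z)=\frac1{2\pi i}\int_\Gamma e^{-iz\cosh u-\nu u}(1+\rho e^{-bu})^\alpha du .
\]
Then $S^\alpha(-iz)=\sum_k\big(M_{\nu_k,1}(z)P_k+M_{\nu_k+1,1}(z)Q_k\big)$, and $M_{\nu,\rho}\to M_{\nu,1}$ as $\rho\to1$. Both limits are locally uniform in $z>0$. By \eqref{decomp} and Fatou's lemma, it suffices to bound the operator with kernel $M_{\nu,\rho}(rs)$ on $L^2(0,\infty)$ by $O(B)$, uniformly in $\nu>0$ and $\rho<1$.

For such $\nu$ and $\rho$ we may replace $\Gamma$ by the boundary $\Gamma_0$ of the half-strip $\Re u>0$, $|\Im u|<\pi$. Indeed, the integrand is holomorphic near $\Re u\ge0$, we have $|e^{-iz\cosh u}|\le1$ between the old and the new rays, and $e^{-\nu u}$ decays. On $\Gamma_0$ the function $\cosh u$ is real. With $\hat g(\xi)=\int_0^\infty e^{-ir\xi}g(r)\,dr$, the operator sends $g$ to
\begin{equation}\label{superpos}
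\frac1{2\pi i}\int_{\Gamma_0}\hat g(s\cosh u)\,e^{-\nu u}(1+\rho e^{-bu})^\alpha\,du .
\end{equation}

Since $1<b<2$, the only zeros of $1+e^{-bu}$ on $\Gamma_0$ are $\pm i\ph_0$, where $\ph_0=\pi/b\in(\pi/2,\pi)$. Fix a small $\eta>0$ with $[\ph_0-\eta,\ph_0+\eta]\subset(\pi/2,\pi)$. We shall use that $|1-\rho v|\ge|1-v|/2$ for $|v|\le1$.

On the part of $\Gamma_0$ at distance at least $\eta$ from $\pm i\ph_0$, the factor $e^{-\nu u}(1+\rho e^{-bu})^\alpha$ is $O(B)$. By Plancherel's theorem and Minkowski's inequality, this part of \eqref{superpos} has norm at most a constant times
\[
B\,\|g\|_2\int_{\Gamma_0}|\cosh u|^{-1/2}|du|\lesssim B\,\|g\|_2 .
\]

On each of the two remaining segments write $u=i(\pm\ph_0+\psi)$, and put
\[
A(\psi)=|\cos(\pm\ph_0+\psi)|,\qquad k(\psi)=(1-\rho e^{-ib\psi})^\alpha,\qquad H(s)=\hat g(-s).
\]
Up to a factor of modulus $1/2\pi$, the contribution is $\int_{-\eta}^\eta H(sA(\psi))e^{-i\nu\psi}k(\psi)\,d\psi$. The Mellin transform on $L^2(0,\infty)$ turns this operator on $H$ into multiplication by
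\begin{equation}\label{mult}
\int_{-\eta}^\eta e^{i(\xi\log A(\psi)-\nu\psi)}A(\psi)^{-1/2}k(\psi)\,d\psi,\qquad\xi\in\R .
\end{equation}

We have $|k|\lesssim B/|\psi|$ and $|k'|\lesssim B/\psi^2$. The function $k$ is holomorphic in the half-disc $|\psi|\le\eta$, $\Im\psi\le0$, and the first bound remains valid there. Integrating over a semicircle gives $\int_{-a}^ak=O(B)$ for $0<a\le\eta$. The function $A^{-1/2}k$ has the same three properties, because $A$ is smooth and positive. Since $(\log A)''=-A^{-2}\neq0$, Lemma~\ref{lem:osc} shows that \eqref{mult} is $O(B)$, uniformly in $\xi$, $\nu$ and $\rho$.
\end{proof}

\begin{proof}[Proof of \eqref{HY} in case $(b)$]
Put $\alpha_1=2m-2-\delta$. The hypothesis on $c$ says exactly that $0<\alpha_1\le\lambda$. For $-1\le\Re\alpha\le\alpha_1$ define
\[
T_\alpha f(y)=\int z^{\alpha/2-\nu_0}S^\alpha(-iz)f(x)\,d\mu(x),
\]
with $x$ and $y$ restricted to a compact annulus in $\R^m\setminus\{0\}$. By Proposition~\ref{prop:damped} this is an analytic family, with at most exponential growth in $|\Im\alpha|$. The following two bounds do not depend on the annulus.

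If $\Re\alpha=-1$, then $z^{\alpha/2-\nu_0}=(rs)^{(1-\delta)/2}(rs)^{i\Im\alpha/2}$. Multiplication by $r^{(\delta-1)/2}$ is unitary from $L^2(\mu)$ onto $L^2(dr\,d\sigma)$. So Proposition~\ref{prop:L2} gives $\|T_\alpha\|_{2\to2}\lesssim|\alpha|e^{\pi|\Im\alpha|/2}$.

If $\Re\alpha=\alpha_1$, Proposition~\ref{prop:damped} bounds the kernel by a constant times $e^{\pi|\Im\alpha|/2}$ times a power of $z$. The exponent is $\alpha_1/2>0$ for $z\le1$, and $2\lambda-\nu_0-\alpha_1/2=0$ for $z\ge1$. So $\|T_\alpha\|_{1\to\infty}\lesssim e^{\pi|\Im\alpha|/2}$.

Stein's interpolation theorem for analytic families \cite{St1}, applied to each component, bounds $T_0$ from $L^p$ to $L^{p'}$ for $t=1/(1+\alpha_1)=1/(2m-1-\delta)$. By \eqref{Fkernel}, $T_0$ has kernel $e^{-i\pi\nu_0/2}K$. Exhausting $\R^m\setminus\{0\}$ by annuli gives \eqref{HY} at the endpoint. The remaining exponents follow by interpolation with $p=2$.
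\end{proof}

\subsection{Necessity}

\begin{lemma}\label{lem:scaling}
If \eqref{HY} holds, then $q=p'$ and $p\le2$.
\end{lemma}

\begin{proof}
For $A>0$ we have $\F(f(A\,\cdot))=A^{-\delta}(\F f)(\cdot/A)$, which forces $q=p'$. To exclude $p>2$ we use H\"ormander's argument \cite{Ho}, with dilations in place of translations. Let $f\neq0$ be bounded with compact support in $\R^m\setminus\{0\}$, and put $f_A=\sum_{j=1}^JA^{j\delta/p}f(A^j\,\cdot)$. As $A\to\infty$ we have $\|f_A\|_p\to J^{1/p}\|f\|_p$ and $\|\F f_A\|_q\to J^{1/q}\|\F f\|_q$. If $q<p$, this contradicts \eqref{HY} for large $J$.
\end{proof}

From now on we assume \eqref{HY} with $1\le p<2$. Thus $t>0$, $1/p=(1+t)/2$ and $1/q=(1-t)/2$. We use three families of test functions. They are modelled on the zonal, highest weight and Knapp examples of restriction theory (see \cite{So,St2}).

\begin{proposition}\label{prop:N1}
If $b>1$, then $(2m-1-\delta)t\le1$.
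\end{proposition}

\begin{proof}
Put $\ph_0=\pi/b$ and $u_0=\eps+i\ph_0$. Let $U\subset\Sp$ be a cap of radius $\eta\eps$, where $\eta$ and $\eps$ are small. The function
\[
f(x)=r^{-\delta/2}e^{ir\cosh u_0}\mathbf{1}_U(x')
\]
belongs to $L^p$, because $p<2$ and $\Im\cosh u_0\asymp\eps$. The integral $\Phi(y)=\int K(x,y)f(x)\,d\mu(x)$ converges absolutely by Theorem~\ref{thm:growth}. Applying \eqref{HY} to truncations of $f$ and using Fatou's lemma, we get $\|\Phi\|_q\le C\|f\|_p$. By \eqref{laplace},
\[
\Phi(y)=ie^{i\pi\nu_0/2}s^{-\delta/2}\int_U\frac{G(u)}{\sinh u}\,d\sigma(x'),\qquad\text{where }\cosh u=s^{-1}\cosh u_0 .
\]

Let $|s-1|\le\eta\eps$, $x'\in U$ and $y'\in-U$. Since $\sinh(i\ph_0)\ne0$, we have $u=u_0+O(\eta\eps)$. Also $E$ and $e^{\pm i\theta}$ equal $-1+O(\eta\eps)$. Hence each of $1-\tau e^{\pm i\theta}$, $1-\tau E$ and $\tau-E$ equals $b\eps(1+O(\eta+\eps))$. By \eqref{G},
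\begin{equation}\label{focus}
G(u)=e^{-i\nu_0\ph_0}(1-e^{-i\ph_0})(b\eps)^{1-m}\big(1+O(\eta+\eps)\big).
\end{equation}
Fix $\eta$ small enough. Then $|\Phi|\gtrsim1$ on a set of measure $\asymp\eps^m$, while $\|f\|_p\asymp\eps^{(m-1)/p-\delta t/2}$. Letting $\eps\to0$ gives $m(1-t)\ge(m-1)(1+t)-\delta t$, which is the claim.
\end{proof}

The other two families share a radial wave packet.

\begin{lemma}\label{lem:packet}
Fix $\ph_0\in(\pi/2,\pi)$. For large $N$ there are radial functions $f_N$ and numbers $a_N$, with $\|f_N\|_2=1$, $\|f_N\|_p^2\asymp N^{(\delta-1)t/2}$ and $|a_N|\gtrsim1$, such that
\[
h_N(\nu)=\iint z^{-\nu_0}I_\nu(-iz)f_N(r)f_N(s)\,z^{\delta-1}dr\,ds
\]
has the following properties. For all $\nu\ge\nu_0$ we have $|h_N(\nu)|\le1$. For each $\gamma<1/2$,
\[
h_N(\nu)=e^{-i\nu\ph_0}\big(a_N+o(1)\big)\qquad(N\to\infty),
\]
uniformly for $|\nu-bN|\le N^\gamma$.
\end{lemma}

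\begin{proof}
Put $R=bN/\sin\ph_0$ and $X=[\sqrt R,\sqrt R+\eta]$, where $\eta$ is a small constant. Let
\[
f_N(r)=\eta^{-1/2}\,r^{(1-\delta)/2}\,e^{ir\sqrt R\cos\ph_0}\,\mathbf{1}_X(r).
\]
Its norms are as stated, and $|h_N|\le1$ because the Hankel transform is unitary. For $r,s\in X$ we have
\[
z-R=\sqrt R\,(r+s-2\sqrt R)+O(\eta^2)=O(\eta\sqrt R).
\]
In the stated range of $\nu$ the ratio $\nu/z$ tends to $\sin\ph_0$. Debye's formula \eqref{A:debye} therefore gives
\[
h_N(\nu)=\frac{e^{-i\pi\nu/2}}{\eta\sqrt{2\pi|\cos\ph_0|}}\sum_\pm\iint_{X\times X}e^{\pm i(\Theta(z,\nu)-\pi/4)+i(r+s)\sqrt R\cos\ph_0}\,dr\,ds+o(1).
\]
Here $\Theta_z=\sqrt{1-\nu^2/z^2}$ and $\Theta_\nu=-\arccos(\nu/z)$. At the point $(R,bN)$ these equal $-\cos\ph_0$ and $\pi/2-\ph_0$. All second derivatives of $\Theta$ are $O(1/N)$ in our range.

In the term with the lower sign, the phase has $r$-derivative $(2\cos\ph_0+o(1))\sqrt R$ and bounded second $r$-derivative. One integration by parts shows that this term is $o(1)$.

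For the upper sign, Taylor's formula gives
\begin{gather*}
\Theta(z,\nu)=\Theta(z,bN)+\big(\tfrac\pi2-\ph_0\big)(\nu-bN)+O(N^{\gamma-1/2}),\\
\Theta(z,bN)+(r+s)\sqrt R\cos\ph_0=\Theta(R,bN)+2R\cos\ph_0+O(\eta^2).
\end{gather*}
The first line shows that this term is $e^{-i\nu\ph_0}(a_N+o(1))$, with $a_N$ independent of $\nu$. The second line shows that $|a_N|\gtrsim\eta$, once $\eta$ is fixed small enough.
\end{proof}

Let $g\in L^2(\Sp)\otimes\Cl$ have components $g_k^+\in\M_k$ and $g_k^-\in\ux'\M_k$. Let $\tilde g$ be the composition of $g$ with an orthogonal transformation, and put
\[
\Lambda=\sum_k\Big(h_N(\nu_k)\langle g_k^+,\tilde g\rangle+h_N(\nu_k+1)\langle g_k^-,\tilde g\rangle\Big).
\]
By \eqref{bochner} we have $|\Lambda|=|\langle\F(f_Ng),\overline{f_N}\,\tilde g\rangle|$. So \eqref{HY} and H\"older's inequality give
\[
|\Lambda|\lesssim N^{(\delta-1)t/2}\|g\|_p^2\le N^{(\delta-1)t/2}\|g\|_1^{2t}\|g\|_2^{2-2t}.
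\]
Since $t>0$, we obtain the implication
\begin{equation}\label{test}
|\Lambda|\gtrsim\|g\|_2^2\quad\Longrightarrow\quad\|g\|_2^2\lesssim N^{(\delta-1)/2}\|g\|_1^2 .
\end{equation}

\begin{proposition}\label{prop:N2}
We have $\delta\ge m$. If $m\ge3$ and $1<b<2$, then $\delta\ge(3m-2)/2$.
\end{proposition}

\begin{proof}
Let $N$ be a large integer and $L=\lfloor N^\gamma\rfloor$, where $0<\gamma<1/2$.

For the first assertion, fix any $\ph_0\in(\pi/2,\pi)$ and take
\[
g=\sum_{k=N}^{N+L}(x_1+ix_2)^k(e_1+ie_2).
\]
The $k$-th term lies in $\M_k$, because $(e_1+ie_2)^2=0$. Let $\tilde g$ be obtained by replacing $x_1+ix_2$ with $e^{-ib\ph_0}(x_1+ix_2)$. Then $\langle g_k^+,\tilde g\rangle=e^{ikb\ph_0}\|g_k^+\|_2^2$, and Lemma~\ref{lem:packet} gives $\Lambda=e^{-i\nu_0\ph_0}(a_N+o(1))\|g\|_2^2$.

A beta integral gives $\int|x_1+ix_2|^kd\sigma\asymp k^{-\lambda}$, so $\|g\|_2^2\asymp LN^{-\lambda}$. With $\psi=\arg(x_1+ix_2)\in(-\pi,\pi]$, the geometric sum satisfies $|g|\lesssim|x_1+ix_2|^N\min(L,|\psi|^{-1})$. So $\|g\|_1\lesssim N^{-\lambda}\log N$. Now \eqref{test} yields $\gamma+\lambda\le(\delta-1)/2$. Letting $\gamma\to1/2$ gives $\delta\ge m$.

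For the second assertion take $\ph_0=\pi/b\in(\pi/2,\pi)$. Use the coordinates
\[
x'=\big(\sqrt{1-|v|^2}\cos\psi,\ \sqrt{1-|v|^2}\sin\psi,\ v\big),\qquad v\in\R^{m-2}.
\]
In them $d\sigma$ is a constant multiple of $d\psi\,dv$. The spherical Laplacian $\Delta_{\mathbb{S}}$ is $(1-|v|^2)^{-1}\partial_\psi^2$ plus a second-order operator in $v$ with smooth coefficients. Fix a nonzero scalar function $\chi\in C_c^\infty(\R^{m-1})$ and put
\[
g=e^{iN\psi}\chi\big(L\psi,\sqrt{NL}\,v\big),\qquad\tilde g(x')=g(-x').
\]
On the support of $g$ we have $N^2|v|^2\lesssim N/L$. Differentiation therefore gives $\|(\Delta_{\mathbb{S}}+N^2)g\|_2\lesssim NL\|g\|_2$.

The eigenvalue of $-\Delta_{\mathbb{S}}$ in degree $k$ is $k(k+m-2)$. Hence, for $\gamma<\gamma'<1/2$, the components $g_k^\pm$ with $|k-N|\ge N^{\gamma'}$ have total norm $o(\|g\|_2)$. For these we use $|h_N|\le1$, and for the others the asymptotic formula of Lemma~\ref{lem:packet}. By parity $\langle g_k^\pm,\tilde g\rangle=\pm(-1)^k\|g_k^\pm\|_2^2$, while $e^{-ibk\ph_0}=(-1)^k$. Thus
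\[
\Lambda=a_Ne^{-i\nu_0\ph_0}\sum_k\big(\|g_k^+\|_2^2-e^{-i\ph_0}\|g_k^-\|_2^2\big)+o(\|g\|_2^2).
\]
Since $\cos\ph_0<0$, the sum has real part at least $|\cos\ph_0|\,\|g\|_2^2$, and \eqref{test} applies. We have $\|g\|_2^2\asymp\|g\|_1\asymp L^{-1}(NL)^{-\lambda}$, so $\gamma+\lambda(1+\gamma)\le(\delta-1)/2$. Letting $\gamma\to1/2$ gives $\delta\ge2+3\lambda=(3m-2)/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:HY}]
Suppose that \eqref{HY} holds and that neither $(a)$ nor $(c)$ does. By Lemma~\ref{lem:scaling}, $q=p'$ and $p<2$. Hence $c\ne0$ and $\delta<2m-2$. The first part of Proposition~\ref{prop:N2} gives $\delta\ge m$, and it follows that $m\ge3$ and $1<b<2$. The second part and Proposition~\ref{prop:N1} then give $(b)$.
\end{proof}

\section{Further results}\label{s6}

The main theorem also determines the dispersive estimates for the unitary group $\F^{i\eta}$.

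\begin{corollary}
Let $0<|\eta|<\pi$. Then $\F^{i\eta}$ is bounded from $L^p$ to $L^q$ exactly for the exponents of Theorem~\ref{thm:HY}, and for these
\[
\|\F^{i\eta}\|_{p\to p'}=|\sin\eta|^{-\delta(1/p-1/2)}\,\|\F\|_{p\to p'} .
\]
\end{corollary}

\begin{proof}
By complex conjugation we may assume $\eta>0$. Formula \eqref{series} gives $S_1(iz)=S(-iz)$. So by \eqref{kernel}, $K(x,y;i\eta)$ equals $(\sin\eta)^{-\delta/2}K(x,y/\sin\eta)$ multiplied by a unimodular function of $x$ and a unimodular function of $y$. It remains to rescale $y$.
\end{proof}

We turn to the scalar transform $\F_{0,a}$, $a>0$, of \cite{BKO}. It acts on $L^2(\R^m,|x|^{a-2}dx)$. We take $r=\sqrt{2/a}\,|x|^{a/2}$ as radial variable and now put
\[
b=\frac2a,\qquad\delta=2+b(m-2),\qquad\nu_k=\frac\delta2-1+bk .
\]
The measure becomes a multiple of $\mu$. The Bochner identity of \cite[Section~5]{BKO} says that $\F_{0,a}$ is given by \eqref{bochner}, with $\nu=\nu_k$ for every spherical harmonic $Y$ of degree $k$.

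\begin{theorem}\label{thm:scalar}
Let $m\ge3$, $a>0$ and $1\le p,q\le\infty$. Then $\F_{0,a}$ is bounded from $L^p(|x|^{a-2}dx)$ to $L^q(|x|^{a-2}dx)$ if and only if $q=p'$ and one of the following conditions is satisfied:
\begin{enumerate}
\item[$(a)$] $1\le p\le2$, and $a\le1$ or $a=2$;
\item[$(b)$] $2-\frac{a}{(m-1)a-(m-2)}\le p\le2$, and $1<a\le\frac43$;
\item[$(c)$] $p=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We let $\F_{0,a}$ act componentwise on $\Cl$-valued functions. Its kernel is \eqref{Fkernel} with $S=\sum_kI_{\nu_k}\cdot(P_k+Q_{k-1})$, where $Q_{-1}=0$. So $G$ is replaced by
\[
G(u)=e^{-\nu_0u}\,\frac{1-\tau^2}{(1-2\tau w+\tau^2)^{m/2}} .
\]
The particular form of the kernel entered Sections~\ref{s4} and~\ref{s5}, for $m\ge3$, at four places.
\begin{itemize}
\item Lemma~\ref{lem:G} remains true, because $|1-\tau^2|\le4D$.
\item In \eqref{poles} the factor $1\pm e^{-u}$ becomes $1\pm\tau$, which tends to $2$ in both limits taken there.
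\item In \eqref{focus} the factor $1-e^{-i\ph_0}$ becomes $2$.
\item In $\Lambda$ the number $h_N(\nu_k+1)$ becomes $h_N(\nu_{k+1})$. So the coefficient $-e^{-i\ph_0}$ in the proof of Proposition~\ref{prop:N2} becomes $1$.
\end{itemize}
The value $b=1$ again gives the classical transform. It is still true that $\delta\ge m$ is equivalent to $b\ge1$, and that $\delta<2m-2$ implies $b<2$. Therefore the proof of Theorem~\ref{thm:HY} gives the same conditions in terms of $\delta$. Finally, $\delta\ge2m-2$ means $a\le1$, and $\delta\ge(3m-2)/2$ means $a\le4/3$. The exponent $2-2/(2m-\delta)$ is the one stated in $(b)$.
\end{proof}

\begin{remark}
We claim no novelty for the pointwise bounds on the scalar Fourier kernel, for which see \cite{CDL,TT,Ta}. The new part of Theorem~\ref{thm:scalar} is the complete answer for $1<p<2$ when that kernel is unbounded, including the threshold $a=4/3$. The best constants in \eqref{HY} and nonzero Dunkl multiplicities are not treated here.
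\end{remark}

\appendix

\section{Bessel functions and an oscillatory integral}\label{appA}

The following facts are in \cite[\S\S3.31, 6.22, 8.41, 13.2]{Wa} and \cite[Chapter~10]{NIST}. For $z>0$ we have $I_\nu(\mp iz)=e^{\mp i\pi\nu/2}J_\nu(z)$. Moreover,
\begin{gather}
|I_\nu(\zeta)|\le\frac{|\zeta/2|^\nu}{\Gamma(\nu+1)}\,e^{|\Re\zeta|},\qquad\nu\ge-\tfrac12,\label{A:bound}\\
I_\nu(\zeta)=\frac1{2\pi i}\int_{\infty-i\pi}^{\infty+i\pi}e^{\zeta\cosh u-\nu u}\,du,\qquad\Re\zeta>0,\label{A:schlafli}\\
\int_0^\infty e^{-z\sinh v}J_\nu(z)\,dz=\frac{e^{-\nu v}}{\cosh v},\qquad v>0,\ \nu>-1.\label{A:laplace}
\end{gather}
Put $\Theta(z,\nu)=\sqrt{z^2-\nu^2}-\nu\arccos(\nu/z)$. As $z\to\infty$, uniformly for $\nu/z$ in a compact subset of $(0,1)$,
\begin{equation}\label{A:debye}
J_\nu(z)=\sqrt{2/\pi}\,(z^2-\nu^2)^{-1/4}\Big(\cos\big(\Theta(z,\nu)-\tfrac\pi4\big)+O(z^{-1})\Big).
\end{equation}

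We also use van der Corput's lemma \cite[Chapter~VIII, \S1.2]{St2}: if $\Psi$ is real and $|\Psi''|\ge M>0$ on an interval, then over that interval
\[
\Big|\int e^{i\Psi}k\Big|\lesssim M^{-1/2}\Big(\sup|k|+\int|k'|\Big).
\]
The next lemma is a form of the standard multiplier estimate for Hilbert transforms along curves \cite{SW}.

\begin{lemma}\label{lem:osc}
Let $\Psi$ be real and smooth on $[-\eta,\eta]$, with $\Psi''$ nowhere zero. Let $k\in C^1[-\eta,\eta]$ satisfy
\[
|k(\psi)|\le\frac B{|\psi|},\qquad|k'(\psi)|\le\frac B{\psi^2},\qquad\Big|\int_{-a}^ak\Big|\le B\quad(0<a\le\eta).
\]
Then $\big|\int_{-\eta}^\eta e^{i(\xi\Psi(\psi)-\nu\psi)}k(\psi)\,d\psi\big|\le CB$ for all real $\xi$ and $\nu$, where $C$ depends only on $\Psi$.
\end{lemma}

\begin{proof}
After changing $\nu$ and removing a constant phase, we may assume $\Psi(0)=\Psi'(0)=0$. Put $a=\min(\eta,|\xi|^{-1/2})$ and $a'=\min(a,|\nu|^{-1})$.

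By van der Corput's lemma, the region $a<|\psi|\le\eta$ contributes $O(B)$. On $|\psi|\le a$ we replace $e^{i\xi\Psi}$ by $1$, with error $O(B|\xi|a^2)=O(B)$. The region $a'<|\psi|\le a$ then contributes $O(B)$, by integration by parts. On $|\psi|\le a'$ we replace $e^{-i\nu\psi}$ by $1$, with error $O(B|\nu|a')=O(B)$. What remains is $\int_{-a'}^{a'}k$.
\end{proof}

\section{List of notations}\label{appB}

\begin{tabular}{ll}
$c$, $b=1/(1+c)$&deformation parameters\\
$\lambda=(m-2)/2$&Gegenbauer index\\
$\delta=1+b(m-1)$&homogeneous dimension of the measure $\mu$\\
$\nu_k=\delta/2-1+bk$&Bessel orders, written $\gamma_k/2-1$ in \cite{DOSS2}\\
$z=|x||y|$, $w=\cos\theta$&radial and angular variables of the kernel\\
$S_n$, $S^\alpha$&the series \eqref{series} and the damped integral \eqref{Salpha}\\
$G$, $\tau=e^{-bu}$&the generating function \eqref{G} and its variable\\
$t=2/p-1$&interpolation parameter
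\end{tabular}

\begin{thebibliography}{99}\small

\bibitem{BKO} Ben Sa\"{\i}d S., Kobayashi T., {\O}rsted B., Laguerre semigroup and Dunkl operators, \emph{Compos. Math.} \textbf{148} (2012), 1265--1336.

\bibitem{CDL} Constales D., De Bie H., Lian P., Explicit formulas for the Dunkl dihedral kernel and the $(\kappa,a)$-generalized Fourier kernel, \emph{J. Math. Anal. Appl.} \textbf{460} (2018), 900--926, arXiv:1610.00098.

\bibitem{DDE} De Bie H., De Schepper N., Eelbode D., New results on the radially deformed Dirac operator, \emph{Complex Anal. Oper. Theory} \textbf{11} (2017), 1283--1307.

\bibitem{DLM} De Bie H., Lian P., Maes F., Bounds for the kernel of the $(\kappa,a)$-generalized Fourier transform, arXiv:2310.14229.

\bibitem{DOSS1} De Bie H., {\O}rsted B., Somberg P., Sou\v{c}ek V., Dunkl operators and a family of realizations of $\mathfrak{osp}(1|2)$, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 3875--3902.

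\bibitem{DOSS2} De Bie H., {\O}rsted B., Somberg P., Sou\v{c}ek V., The Clifford deformation of the Hermite semigroup, \emph{SIGMA} \textbf{9} (2013), 010.

\bibitem{DY} De Bie H., Yang Z., On the radially deformed Fourier transform, arXiv:2404.06839.

\bibitem{Fo} Ford G.A., The fundamental solution and Strichartz estimates for the Schr\"odinger equation on flat Euclidean cones, \emph{Comm. Math. Phys.} \textbf{299} (2010), 447--467.

\bibitem{GIT} Gorbachev D., Ivanov V., Tikhonov S., On the kernel of the $(\kappa,a)$-generalized Fourier transform, \emph{Forum Math. Sigma} \textbf{11} (2023), arXiv:2210.15730.

\bibitem{Ho} H\"ormander L., Estimates for translation invariant operators in $L^p$ spaces, \emph{Acta Math.} \textbf{104} (1960), 93--140.

\bibitem{JZ} Jia Q., Zhang J., The effect of geometric focusing on dispersive estimates for Schr\"odinger and wave equations, arXiv:2606.09280.

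\bibitem{Jo} Johansen T.R., Weighted inequalities and uncertainty principles for the $(k,a)$-generalized Fourier transform, arXiv:1502.04958.

\bibitem{NIST} Olver F.W.J., Lozier D.W., Boisvert R.F., Clark C.W. (Editors), NIST handbook of mathematical functions, Cambridge University Press, 2010.

\bibitem{So} Sogge C.D., Oscillatory integrals and spherical harmonics, \emph{Duke Math. J.} \textbf{53} (1986), 43--65.

\bibitem{St1} Stein E.M., Interpolation of linear operators, \emph{Trans. Amer. Math. Soc.} \textbf{83} (1956), 482--492.

\bibitem{St2} Stein E.M., Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals, Princeton University Press, 1993.

\bibitem{SW} Stein E.M., Wainger S., Problems in harmonic analysis related to curvature, \emph{Bull. Amer. Math. Soc.} \textbf{84} (1978), 1239--1295.

\bibitem{Ta} Taira K., Dispersive estimates and optimality for Schr\"odinger equations on product cones, arXiv:2503.21527.

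\bibitem{TT} Taira K., Tamori H., Strichartz estimates for the $(k,a)$-generalized Laguerre operators, \emph{SIGMA} \textbf{21} (2025), 014, arXiv:2308.16815.

\bibitem{Wa} Watson G.N., A treatise on the theory of Bessel functions, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
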